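\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Sharp estimates for the Lam\'e system with two nearly touching inclusions of arbitrary stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size of the strain between two nearly touching strictly convex elastic inclusions as a function of their distance and their two stiffnesses. In dimension two the result covers all stiffnesses, from cavities to rigid bodies. In higher dimensions it holds whenever one inclusion is at least as stiff as the matrix. The rates are attained for every pair of shapes.
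\end{abstract}

\section{Introduction}

This paper concerns a linearly elastic body with two inclusions. The body occupies a bounded $C^2$ domain $\Omega\subset\R^d$, $d\ge2$. The inclusions $D_1,D_2\subset\Omega$ are convex domains of class $C^{2,\gamma}$, $0<\gamma<1$, with
\begin{equation}\label{geom}
\begin{gathered}
\text{all principal curvatures of }\partial D_1,\partial D_2\ \ge\kappa_0>0,\\
\operatorname{dist}(D_1\cup D_2,\partial\Omega)>\kappa_1>0,\qquad
\epsilon:=\operatorname{dist}(D_1,D_2)\in(0,1).
\end{gathered}
\end{equation}
The origin is the midpoint of the shortest segment between the inclusions, and $\wO=\Omega\setminus\overline{D_1\cup D_2}$ is the matrix.

Let $\bC^0,\bC^1,\bC^2$ be constant elasticity tensors with the usual symmetries, not necessarily isotropic, such that
\begin{equation}\label{ell}
\Lambda^{-1}|A|^2\le(\bC^iA,A)\le\Lambda|A|^2\quad\text{for all symmetric matrices }A.
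\end{equation}
Given $k_1,k_2\in(0,\infty)$, put $(k,\bC)=(1,\bC^0)$ in $\wO$ and $(k,\bC)=(k_i,\bC^i)$ in $D_i$. With $e(u)=\frac12(\nabla u+(\nabla u)^T)$, the displacement $u\in H^1(\Omega;\R^d)$ solves
\begin{equation}\label{system}
\nabla\cdot\big(k\,\bC e(u)\big)=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega .
\end{equation}

For fixed $k_1,k_2$, the gradient stays bounded as $\epsilon\to0$. This was suggested by the computations in \cite{BASL}, and proved by Li and Vogelius \cite{LV} for scalar equations and by Li and Nirenberg \cite{LN} for systems. How the bound depends on the contrast was asked in \cite{LV}. For rigid inclusions, $k_1=k_2=\infty$, Bao, Li and Li \cite{BLL} proved in the plane that
\begin{equation}\label{BLLest}
|\nabla u(x)|\le\frac{C\|\varphi\|_{C^{1,\gamma}(\partial\Omega)}}{\sqrt\epsilon+|x|}.
\end{equation}
In \cite{BLL2} they obtained the rates $(\epsilon|\log\epsilon|)^{-1}$ for $d=3$ and $\epsilon^{-1}$ for $d\ge4$. Matching lower bounds are due to Kang and Yu \cite{KY} for $d=2$ and to Li \cite{Li} for $d=2,3$. For two circular cavities see Lim and Yu \cite{LY}.

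As far as we know, sharp estimates between these extremes have been available only for disks and balls. For the scalar conductivity equation they were obtained for disks by Ammari, Kang, Lee, Lee and Lim \cite{AKLLL} and Dong and Li \cite{DL}, and for balls in $\R^3$ by Gong and Li \cite{GL}. The relevant length $1/k_i$ already occurs in the formal analysis of \cite{BO}. See also the surveys \cite{DY,Kang}.

The work closest to ours is that of Li and Zhang \cite{LZ}. For two unit disks of the same sufficiently stiff isotropic material, they prove \eqref{BLLest} in the matrix with the inverse shear and bulk moduli added to the denominator. In $\R^3$ they show that the rigid bound persists in the interior of the gap if $1/k_i=O(\epsilon^{3/2})$. They also compare soft inclusions with cavities, and find the sharp rate for two symmetric cavities of revolution in $\R^3$.

We treat general convex shapes and independent stiffnesses. Set
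\begin{equation}\label{tau}
\tau=\frac{k_1+k_2}{(1+k_1)(1+k_2)},\qquad \rho=\sqrt\epsilon+\tau,\qquad
J=\begin{cases}\rho,&d=2,\\ 1/\log(2+1/\rho),&d=3,\\ 1,&d\ge4.\end{cases}
\end{equation}
Thus $\tau$ is comparable to $1/k_1+1/k_2$ if $k_1,k_2\ge1$, to $k_1+k_2$ if $k_1,k_2\le1$, and to $1$ otherwise.

\begin{theorem}\label{thm1}
Let $d=2$, assume \eqref{geom} and \eqref{ell}, and let $\varphi\in C^{1,\gamma}(\partial\Omega;\R^2)$. For all $k_1,k_2\in(0,\infty)$, the solution of \eqref{system} satisfies
\begin{equation}\label{main1}
\min\{1,k(x)\}\,|e(u)(x)|\le\frac{C\|\varphi\|_{C^{1,\gamma}(\partial\Omega)}}{\sqrt\epsilon+\tau+|x|},\qquad x\in\wO\cup D_1\cup D_2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\ge2$, assume \eqref{geom} and \eqref{ell}, and let $\varphi\in C^{1,\gamma}(\partial\Omega;\R^d)$. If $\max\{k_1,k_2\}\ge1$, then for $x\in\wO\cup D_1\cup D_2$,
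\begin{equation}\label{main2}
\min\{1,k(x)\}\,|\nabla u(x)|\le C\left(\frac{J}{(\rho+|x|)^2}+\frac1{\rho+|x|}\right)\|\varphi\|_{C^{1,\gamma}(\partial\Omega)} .
\end{equation}
In particular, $\|\nabla u\|_{L^\infty(\wO)}\le CJ\rho^{-2}\|\varphi\|_{C^{1,\gamma}(\partial\Omega)}$.
\end{theorem}

Here and below, $C$ and $c$ are \emph{universal} positive constants. They depend only on $d,\Omega,\kappa_0,\kappa_1,\gamma,\Lambda$ and the $C^{2,\gamma}$ norms of $\partial D_i$, and never on $\epsilon,k_1,k_2$. Further dependence is shown by subscripts, and $a\approx b$ means $cb\le a\le Cb$.

The next theorem shows that these rates are optimal. It also shows that $e(u)$ cannot be replaced by $\nabla u$ in Theorem \ref{thm1}.

\begin{theorem}\label{thm3}
Fix $\Omega$, the tensors, and two domains $D_1^*\subset\{x_d>0\}$ and $D_2^*\subset\{x_d<0\}$ which are as in \eqref{geom} but touch at the origin. Let $D_1=D_1^*+\frac\epsilon2e_d$ and $D_2=D_2^*-\frac\epsilon2e_d$. There is $c_*>0$, independent of $\epsilon,k_1,k_2$, with the following property. Suppose that $\rho\le c_*$, and that $d=2$ or $\max\{k_1,k_2\}\ge1$. Then for some $\varphi$ with $\|\varphi\|_{C^{1,\gamma}(\partial\Omega)}=1$:
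\begin{enumerate}
\item[(i)] $\|e(u)\|_{L^\infty(\wO)}\ge c_*J\rho^{-2}$;
\item[(ii)] $\|\nabla u\|_{L^\infty(\wO)}\ge c_*\epsilon^{-1}$, provided that $d=2$, $k_1+k_2\le c_*\epsilon^{3/2}$, and $\partial D_1^*$, $\partial D_2^*$ have different curvatures at the origin.
\end{enumerate}
In the range $k_1,k_2\ge1$, a single $\varphi$ serves for all $\epsilon,k_1,k_2$.
\end{theorem}

So a finite contrast has the same effect on the strain as widening the gap from $\epsilon$ to $\epsilon+\tau^2$. For $k_1=k_2=K\ge2$, the best $\epsilon$-independent gradient bound is of order $K$, $K^2/\log K$ and $K^2$ for $d=2$, $d=3$ and $d\ge4$. At fixed $\epsilon$ the solutions converge in $H^1(\wO)$ as $k_i\to\infty$ or $k_i\to0$ (see \cite{BLL,AKKL}). Hence the theorems contain the estimates of \cite{BLL,BLL2} in the matrix, and give a strain bound for planar cavities.

Two questions are left open. We do not treat two soft inclusions in dimension $d\ge3$, where already for cavities the exponent depends on Poisson's ratio \cite{LZ}. We also do not claim that the bounds inside the inclusions are optimal.

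The proof follows the energy through all length scales. At a scale $r$ where the gap has width $\delta$, the inclusions behave as if bonded when $\delta\ll\tau r$, and they are weakly coupled when $\delta\gg\tau r$. Only boundedly many dyadic scales lie in between. Soft planar inclusions become stiff ones for the Airy stress function, at the price of a fourth order equation and one more regime. We use comparison with flat interfaces as in \cite{LV,LN}, the compactness method of Avellaneda and Lin \cite{AL}, and an iteration with summable errors as in \cite{AS}. The auxiliary function in the gap and a cancellation by oddness come from \cite{BLL}. An $L^{4/3}$ traction estimate is taken from \cite{LZ}, where unique continuation is also used to obtain lower bounds.

Section 2 reduces Theorems \ref{thm1} and \ref{thm2} to three propositions and collects the Korn inequalities that we need. The propositions are proved in Sections 3 and 4, and Theorem \ref{thm3} in Section 5. Section 6 gives two extensions. The Appendix treats the limiting problems on a flat interface.

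\section{Outline of the proof, and Korn's inequalities in flat cylinders}

Normalize $\|\varphi\|_{C^{1,\gamma}(\partial\Omega)}=1$. Comparison with an extension of $\varphi$ that vanishes on the inclusions gives $\int_\Omega k|e(u)|^2\le C$. We rewrite \eqref{system} as an equation of order $2m$.

\step{Case $m=1$: $\max\{k_1,k_2\}\ge1$.} Put $U=u$, $\cD=e$, $\omega=k$ and $\bA^i=\bC^i$. Let $\Psi$ be the space of rigid displacements.

\step{Case $m=2$: $d=2$ and $k_1,k_2<1$.} The stress $\Sigma=k\bC e(u)$ is symmetric and divergence free. So on simply connected sets $\cof\Sigma=\nabla^2U$ for a scalar $U\in H^2$, the Airy function. Put $\cD=\nabla^2$, $\omega=1/k$ and $\bA^iA=\cof((\bC^i)^{-1}\cof A)$. Let $\Psi$ be the space of affine functions. Note that $\cD U$ is defined in all of $\Omega$, that $\omega\bA\cD U=\cof e(u)$, and that $\cof\nabla^2\zeta$ is divergence free for every $\zeta$.

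\medskip
In both cases $\Psi$ is the kernel of $\cD$, the $\bA^i$ satisfy \eqref{ell}, and
\begin{equation}\label{eq}
\cB(U,\zeta):=\int\omega\,(\bA\cD U,\cD\zeta)=0\qquad\text{for all }\zeta\in H_0^m(\Omega).
\end{equation}
A \emph{solution} in an open set is an $H^m$ function that satisfies \eqref{eq} for test functions in that set. Let $\omega_0=1,\omega_1,\omega_2$ be the values of $\omega$ in $\wO,D_1,D_2$, and let $\uo=\min\{1,\omega\}$. Since $\tau$ is unchanged when both $k_i$ are inverted, we may number the inclusions so that
\begin{equation}\label{weights}
\omega_1\ge\max\{1,\omega_2\},\qquad \omega_2\ge1\ \text{ if }m=2,\qquad \tfrac12\le\tau(1+\omega_2)\le2 .
\end{equation}
Moreover,
\begin{equation}\label{global}
\int_\Omega\omega|\cD U|^2+\int_\Omega\uo|\nabla^mU|^2\le C .
\end{equation}
For $m=1$ the second integral is bounded by Korn's inequality with Dirichlet data on $\partial\Omega$, applied in $\Omega\setminus\overline{D_2}$ and in $\Omega$.

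Write $x=(x',x_d)$ and $\ell(x)=\rho+|x|$. For $z=(z',0)$ let $Q_r(z)=\{|x'-z'|<r,\ |x_d|<r\}$. When $\epsilon$ is small, we choose the axes and a small universal $R$ so that, in $Q_{2R}(0)\subset\Omega$,
\[
D_1=\{x_d>f_1(x')\},\qquad D_2=\{x_d<f_2(x')\},\qquad f_1(0)=-f_2(0)=\epsilon/2,\qquad\nabla f_i(0)=0 .
\]
Then $\|f_i\|_{C^{2,\gamma}}\le C$ and
\begin{equation}\label{delta}
\delta(x'):=f_1(x')-f_2(x')\approx\epsilon+|x'|^2 .
\end{equation}
Put $\delta_z=\delta(z')$. The parts of a cylinder $Q_r$ that lie between, above and below the two graphs are denoted by $Q_r^0$, $Q_r^1$ and $Q_r^2$. Set
\[
E(v;r)=\int_{Q_r}\omega|\cD v|^2,\qquad G(v;r)=\int_{Q_r}\omega|\nabla^mv|^2,\qquad E(r)=E(U;r).
\]
We write $E_z(r)$ when the center has to be shown.

Call $Q_r$ \emph{$h$-flat} if $r^{-1}|f_i|+|\nabla f_i|^2+r|\nabla^2f_i|\le h$ on its base. For $|z'|\le R$ and $r\le R$, the cylinder $Q_r(z)$ is $h(r)$-flat with
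\begin{equation}\label{h}
h(r)=C_0\,\frac{\delta_z+r^2}{r},
\end{equation}
where $C_0\ge1$ is universal. Let $h_0\le1/100$ be the constant of Lemma \ref{korn} below, and let $K_0=2C_0/h_0$. We take $R\le1/K_0$, so that $h(r)\le h_0$ for $K_0\delta_z\le r\le R$. Finally put $r_z=R\,\ell(z)/10$. There is a universal $R_1\le R/8$ such that $K_0\delta_z\le r_z$ whenever $|z'|\le R_1$ and $\epsilon\le R_1^2$.

\begin{prop}\label{pA}
Let $v$ be a solution in a ball $B_r(x)\subset\Omega$, $r\le1$, that meets at most one of $\partial D_1$, $\partial D_2$. If $x$ is not on an interface, then
\[
\uo(x)|\nabla^mv(x)|^2\le C\fint_{B_r(x)}\big(\omega|\cD v|^2+\uo|\nabla^mv|^2\big).
\]
\end{prop}

\begin{prop}\label{pB}
Let $U$ be any solution in $Q_R(0)$, and let $\epsilon\le R_1^2$, $|z'|\le R_1$. Put $\cS^2=\ell(z)^{-d-1}E_z(r_z)$. Then at $x=(z',x_d)$ with $|x_d|\le r_z/2$,
\[
\uo|\cD U|^2\le C\cS^2,\qquad \uo|\nabla^mU|^2\le C\cS^2+C\fint_{Q^1_{r_z}(z)}|\nabla^mU|^2 .
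\]
\end{prop}

\begin{prop}\label{pC}
There is a universal $\rho_0\in(0,R_1^2)$ such that, if $\rho\le\rho_0$ and $U$ satisfies \eqref{eq} and \eqref{global}, then
\begin{align}
E_z(r_z)&\le C\ell(z)^{d-3}(J+\ell(z))^2,&&|z'|\le R_1,\label{C1}\\
\fint_{Q_r^i(0)}|\nabla^mU|^2&\le Cr^{-4}(J+r)^2,&&\rho\le r\le R,\quad i=1,2.\label{C2}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2} from the propositions]
For $m=2$ we have $\uo=1$ and $|\nabla^2U|\approx k|e(u)|$. So in both cases it is enough to show that
\begin{equation}\label{goal}
\uo^{1/2}|\nabla^mU|\le C(J+\ell)\ell^{-2}.
\end{equation}
Near $\partial\Omega$, the gradient of $u$ is bounded by Korn's inequality and the boundary estimates of \cite{ADN}. At the other points with $|x|\ge c$, and at all other points if $\epsilon>R_1^2$, we use Proposition \ref{pA} and \eqref{global}.

Now let $\epsilon\le R_1^2$, $|x|<c:=R\rho_0/20$ and $z=(x',0)$. If $\rho>\rho_0$, then $|x_d|\le r_z/2$, and Proposition \ref{pB} with \eqref{global} gives \eqref{goal}. If $\rho\le\rho_0$ and $|x_d|\le r_z/2$, we combine Propositions \ref{pB} and \ref{pC}, noting that $Q_{r_z}(z)\subset Q_{2\ell(z)}(0)$. If $\rho\le\rho_0$ and $|x_d|>r_z/2$, then $|x_d|\approx\ell(x)$ and $B_{|x_d|/4}(x)\subset Q^i_{2\ell(x)}(0)$ for $i=1$ or $2$. Then \eqref{goal} follows from \eqref{C2} and interior estimates.
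\end{proof}

We close the section with the basic inequalities. For a part $A$ of a cylinder of radius $r$, put
\[
\|v\|_A^2=\sum_{j\le m}r^{2(j-m)}\int_A|\nabla^jv|^2,\qquad [v]_A^2=\sum_{j<m}r^{2(j-m)}\int_A|\nabla^jv|^2 .
\]
For $i=1,2$, let $\psi_r^i$ be the $L^2(Q_r^i)$ projection of $v$ onto $\Psi$. The difference $\psi_r=\psi_r^2-\psi_r^1$ is the relative motion of the inclusions at scale $r$. The next two lemmas allow $f_1=f_2$.

\begin{lemma}\label{korn}
There is $h_0=h_0(d)>0$ such that the following holds. Let $Q_r$ be $h$-flat with $h\le h_0$, let $v\in H^m(Q_r)$, and put $E=E(v;r)$. Then
\begin{equation}\label{K1}
\|v-\psi_r^i\|_A\le C\|\cD v\|_{L^2(A)}
\end{equation}
for $A=Q_r^i$, and when $i=1$ also for $A=Q_r^1\cup Q_r^0$ and $A=Q_r$. Furthermore,
\begin{gather}
\omega_i\|\psi^i_{r/2}-\psi_r^i\|^2_{Q_r}\le CE,\label{K2}\\
[v]_{Q_r^0}\le Ch^{1/2}\|v\|_{Q_r^1}+Ch\|v\|_{Q_r^0},\label{K3}\\
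r^{d/2-1}\sup_{Q_r}|\nabla^{m-1}\psi_r|\le Ch^{1/2}\|\cD v\|_{L^2(Q_r^0)}+C(E/\omega_2)^{1/2}.\label{K4}
\end{gather}
If $m=2$, then also
\begin{equation}\label{K5}
r^{-1}\sup_{Q_r\cap\{x_2=0\}}|\psi_r|\le C\big(h^{3/2}+\omega_2^{-1/2}\big)E^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Scale to $r=1$. For small $h_0$, each set $A$ is star-shaped with respect to a ball of radius $1/4$. On such sets the Poincar\'e inequality and the second Korn inequality $\inf_{\psi\in\Psi}\|v-\psi\|_{H^1}\le C\|e(v)\|_{L^2}$ hold with uniform constants \cite[Chapter I]{OSY}. This gives \eqref{K1}. Estimate \eqref{K2} follows, because $\psi^i_{r/2}-\psi^i_r$ is the projection of $v-\psi_r^i$.

Write $g|_i=g(x',f_i(x'))$. Integration along vertical segments gives
\begin{equation}\label{jump1}
\big\|g|_2-g|_1\big\|_{L^2}\le Ch^{1/2}\|\nabla g\|_{L^2(Q_r^0)},
\end{equation}
and, with the trace theorem in $Q_r^1$, it also gives \eqref{K3}. Let $w=v-\psi_r^1$, so that $\psi_r=w-(v-\psi_r^2)$. By \eqref{K1}, the trace theorem and \eqref{jump1} for $g=\nabla^{m-1}w$, the $L^2$ norm of $\nabla^{m-1}\psi_r|_2$ is bounded by the right side of \eqref{K4}. This proves \eqref{K4}, since a rigid displacement is controlled by its values on a nearly flat hypersurface. For $m=2$, Taylor's formula in $x_2$ gives
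\begin{equation}\label{jump2}
\big\|w|_2-w|_1\big\|_{L^2}\le C\big(h\omega_1^{-1/2}+h^{3/2}\big)E^{1/2}.
\end{equation}
This bounds $\psi_r|_2$ in the same way. Now \eqref{K5} follows from $|f_2|\le h$ and \eqref{K4}.
\end{proof}

Let $\eta_s(x)=\eta(|x'-z'|/s)\,\eta(|x_d|/s)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $Q_{s/2}$ and supported in $Q_s$. Put
\[
L(w;s)=\sum_{i=0}^2\omega_i[w]^2_{Q_s^i\setminus Q_{s/2}} .
\]
We say that $w$ has \emph{residual} at most $\varkappa$ in $Q_s$ if $|\cB(w,\zeta)|\le\varkappa\,G(\zeta;s)^{1/2}$ for all $\zeta\in H_0^m(Q_s)$.

\begin{lemma}\label{cacc}
Let $Q_r$ be $h_0$-flat and $s\le r$. If $w$ has residual at most $\varkappa$ in $Q_s$, then
\begin{equation}\label{cacc1}
G(w;s/2)\le CL(w;s)+C\varkappa^2 .
\end{equation}
In particular, if $U$ is a solution in $Q_s$ and $P\in H^m(Q_s)$, then
\begin{equation}\label{cacc2}
E(U;s/2)\le CL(U-P;s)+CE(P;s).
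\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\in H^m_0(Q_r)$ we have $G(\zeta;r)\le CE(\zeta;r)$. This is trivial for $m=2$. For $m=1$ it follows from \eqref{K1} and $\omega_1\ge1$, since the zero traces on the top and the bottom of $Q_r$ control the projections. Next,
\begin{equation}\label{leib}
\cD(\eta_s^4w)=\eta_s^4\cD w+O\Big(\eta_s^2\sum_{j<m}s^{j-m}|\nabla^jw|\Big),
\end{equation}
and the remainder vanishes in $Q_{s/2}$. Testing with $\zeta=\eta_s^4w$ and using Young's inequality, we bound $\int\omega\eta_s^4|\cD w|^2$, and then $G(\zeta;r)$, by the right side of \eqref{cacc1}. For \eqref{cacc2} take $w=U-P$.
\end{proof}

\section{Estimates at scales below $\ell$}

\subsection{Estimates at strongly coupled scales}

Let $\beta=(\omega_2/\omega_1)^{1/2}\le1$. Let $\cP_\beta$ be the space of pairs $P=(P_1,P_2)$ of the form
\[
P_1=P'+c_1x_d^m,\qquad P_2=\beta P'+c_2x_d^m,
\]
where $P'$ is a homogeneous polynomial of degree $m$ without an $x_d^m$ term, and
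\begin{equation}\label{Pflux}
\big(\bA^1\cD P_1-\beta\bA^2\cD P_2,\ \cD(a\,x_d^m)\big)=0\quad\text{for every constant }a .
\end{equation}
The coefficients are vectors for $m=1$ and scalars for $m=2$. Here $P'$ and $c_2$ are free, and \eqref{Pflux} determines $c_1$. Hence $\cP_\beta$ depends continuously on $\beta\in[0,1]$ and on the tensors. We write $|P|$ for the norm of the coefficients.

\begin{lemma}\label{strong}
Assume \eqref{weights} and $f_2\le f_1$. Let $b\ge0$, and suppose that $Q_t$ is $h(t)$-flat for $t\le r'$, with $h(t)=C_0(b+t^2)/t$. If $v$ is a solution in $Q_{r'}$ and $b/\tau\le r\le r'\le K\tau$, then
\[
G(v;r)\le C_K(r/r')^d\,G(v;r').
\]
\end{lemma}

\begin{proof}
Translate so that the center is $0$, and put $\sigma(t)=((1+\omega_2)h(t))^{1/2}$.

\step{STEP 1. Approximate solutions.} If $m=2$, let $Y=x_d-f_1$. If $m=1$, let $Y=x_d-f_i$ in $Q^i$ for $i=1,2$, and $Y=0$ in $Q^0$. For $P\in\cP_\beta$ define
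\[
\widetilde P=\omega_1^{-1/2}P_1(x',Y)\ \text{ where }Y\ge0,\qquad \widetilde P=\omega_2^{-1/2}P_2(x',Y)\ \text{ where }Y\le0 .
\]
The two expressions differ by a multiple of $Y^m$, so $\widetilde P\in W^{m,\infty}$. If $Q_t$ is $h$-flat with $h\le h_0$, then by \eqref{weights}, for $j\le m$,
\begin{equation}\label{Papprox}
\begin{aligned}
|\omega_i^{1/2}\nabla^j\widetilde P-\nabla^jP_i|&\le Ch^{1/2}t^{m-j}|P|&&\text{in }Q_t^i,\ i=1,2,\\
|\nabla^j\widetilde P|&\le Ct^{m-j}|P|&&\text{in }Q_t^0 .
\end{aligned}
\end{equation}

We claim that $\widetilde P$ has residual at most $C\sigma(t)t^{d/2}|P|$ in $Q_t$. Let $\Sigma_i=\omega_i^{1/2}\bA^i\cD P_i$. These matrices are constant, so
\[
\cB(\widetilde P,\zeta)=\int(\omega\bA\cD\widetilde P-\Sigma_2,\cD\zeta),\qquad \zeta\in H_0^m(Q_t).
\]
By \eqref{Papprox} and $|Q_t^0|\le Cht^d$, this equals $\int_{Q_t^1}(\Sigma_1-\Sigma_2,\cD\zeta)$ up to an error of the claimed size. By \eqref{Pflux}, the last integrand has no $\partial_d^m\zeta$ term. It is therefore a combination of terms $\partial_\alpha g$, with $\alpha<d$ and $g$ a component of $\nabla^{m-1}\zeta$. The coefficients are $O(\omega_1^{1/2}|P|)$. The claim now follows from $|\nabla f_1|\le h^{1/2}$ and
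\[
\int_{Q_t^1}\partial_\alpha g=-\int_{Q_t^1}\partial_\alpha f_1\,\partial_dg .
\]

\step{STEP 2. One step of improvement.} We show that there are universal $\theta,\sigma_*,C_1$ with the following property. Suppose that $Q_1$ is $h$-flat with $(1+\omega_2)h\le\sigma_*^2$, that $G(w;1)\le1$, and that $w$ has residual at most $\sigma_*$ in $Q_1$. Then some $P\in\cP_\beta$ satisfies
\begin{equation}\label{improve}
|P|\le C_1,\qquad G(w-\widetilde P;\theta)\le\theta^d/4 .
\end{equation}

Consider a sequence of such configurations with $\sigma_*\to0$. Subtracting a polynomial of degree less than $m$, we may assume that $\omega_1\|w\|_{Q_1^1}^2+\|w\|^2_{Q_1^0}\le C$. By \eqref{jump1},
\begin{equation}\label{jumpto0}
\omega_2\big\|\nabla^jw|_2-\nabla^jw|_1\big\|^2_{L^2}\le C\omega_2h\to0,\qquad j<m .
\end{equation}
Hence also $\omega_2\|w\|^2_{Q_1^2}\le C$. Extend the restrictions of $\omega_i^{1/2}w$ to $Q_1^i$ to bounded sequences in $H^m(Q_1)$. Along a subsequence they converge to some $v_i$, weakly in $H^m$ and strongly in $H^{m-1}$. We may assume that the tensors converge and that $\beta\to\beta_\infty$.

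By \eqref{jumpto0}, $(v_1,v_2)$ lies in the space $X_{m,\beta_\infty}$ of the Appendix. Test $w$ with $\omega_1^{-1/2}\zeta$ for $\zeta\in C_c^\infty(Q_1)$, and with $\omega_2^{-1/2}\zeta$ for $\zeta$ supported in $\{x_d<0\}$. The gap contributes $O(h^{1/2})$, so \eqref{limit} holds with $n=m$. Let $\pi$ and $P^\infty$ be given by Lemma \ref{flat}(i), and choose $P\in\cP_\beta$ tending to $P^\infty$.

By Step 1, the residual of $w-\omega_1^{-1/2}\pi-\widetilde P$ tends to zero. Its lower order norm in the gap tends to zero by \eqref{K3} and \eqref{Papprox}. So \eqref{cacc1} with $s=2\theta$ gives
\[
\limsup G(w-\widetilde P;\theta)\le C\theta^{d+2},\qquad \limsup|P|\le C,
\]
with $C$ independent of $\theta$. Fix $\theta$ with $C\theta^2<1/4$, and $C_1>C$. The assertion follows by contradiction.

\step{STEP 3. Iteration.} Since $G$ is monotone, a bounded number of dyadic scales costs only a constant. So we may assume that $Mb/\tau\le r\le r'\le\tau/M$, with $M$ a large universal constant. For the radii $t_j=\theta^jr'\ge r$ we then have $\sum_j\sigma(t_j)\le CM^{-1/2}\le\sigma_*$.

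Let $P^0=0$. Given $P^j\in\cP_\beta$, put $a_j=t_j^{-d/2}G(v-\widetilde{P^j};t_j)^{1/2}$ and $b_j=|P^j|$. Rescale $v-\widetilde{P^j}$ from $Q_{t_j}$ to $Q_1$, divide by $a_j+C\sigma(t_j)b_j/\sigma_*$, and apply Step 2. We obtain $P^{j+1}$ with
\[
a_{j+1}\le\tfrac12a_j+C\sigma(t_j)b_j,\qquad b_{j+1}\le b_j+C_1a_j+C\sigma(t_j)b_j .
\]
Thus $b_j+2C_1a_j$ grows at most by the factor $1+C\sigma(t_j)$ at each step. It stays below $Ca_0$, and \eqref{Papprox} finishes the proof.
\end{proof}

\subsection{Estimates at weakly coupled scales}

Now let $U$ be a solution in $Q_R(0)$, let $h=h(r)\le h_0$ be given by \eqref{h}, and form $\psi_r^i$ and $\psi_r$ from $U$. Choose a function $\chi$ equal to $1$ on $D_2$, equal to $0$ on $D_1$ and near $\partial\Omega$, and bounded in $W^{m,\infty}(\Omega\setminus Q_{R/2}(0))$. In the gap we take
\[
\chi=t\quad(m=1),\qquad \chi=3t^2-2t^3\quad(m=2),\qquad\text{where }t=(f_1-x_d)/\delta .
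\]
Then $\chi\in W^{m,\infty}(\Omega)$. For $q\in\Psi$ define
\[
N(r)=\big(h\,r^{2-d}E(r)\big)^{1/2},\qquad |q|_r=(hr)^{1-m}\sup\{|q(x)|:\ |x'-z'|\le r,\ |x_d|\le hr\}.
\]
We have $\cD(\chi q)=0$ in both inclusions, and
\begin{equation}\label{chiq}
|\nabla^j(\chi q)|\le C(hr)^{m-1}\delta^{-j}|q|_r\quad\text{in }Q_r^0,\qquad j\le m .
\end{equation}

Let $\Pi_0q=q$ and, if $m=2$, let $\Pi_1q=x_2\partial_2q$. For $0\le n<m$ put
\[
\Psi_n=\Pi_n\Psi,\qquad \sigma_n(r)=\big(\omega_2h^{2(m-n)-1}\big)^{-1/2}.
\]
By \eqref{K4} and \eqref{K5},
\begin{equation}\label{W1}
|\Pi_n\psi_r|_r\le C(1+\sigma_n(r))N(r).
\end{equation}
If $\omega_2\|q\|_{Q_r}^2\le E(r)$, then $|\Pi_nq|_r\le C\sigma_n(r)N(r)$ by scaling. In particular, by \eqref{K2},
\begin{equation}\label{W2}
|\Pi_n(\psi_{r/2}-\psi_r)|_r\le C\sigma_n(r)N(r).
\end{equation}

Given a large $M$, we call $r$ \emph{weakly coupled of type $n$} if the following three conditions hold.
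\begin{itemize}
\item $h\le1/M$.
\item Either $r\le\sqrt{\delta_z}/M$, or $z=0$ and $r\ge\sqrt\epsilon$.
\item $\sigma_n(r)^2\le1/M$, and in addition $\omega_2h^3\le1/M$ if $n=1$.
\end{itemize}
The second condition implies that
\begin{equation}\label{deltalow}
\delta(x')\ge c\,h|x'-z'|^2/r\qquad\text{for }|x'-z'|<r .
\end{equation}
In type $0$ the inclusions are almost independent. Type $1$ occurs only for $m=2$, and there they behave like two plates joined by a hinge.

\begin{lemma}\label{decay}
For each $\theta\in(0,1/8)$ there is $M_\theta$ with the following property. If $M\ge M_\theta$ and $r$ is weakly coupled of type $n$, then there are $p\in\Psi$ and $q\in\Psi_n$ such that
\begin{gather}
L(U-p-\chi q;2\theta r)\le C\theta^{d-1/2}E(r),\label{D1}\\
\omega_2\|q-\Pi_n\psi_r\|_{Q_r}^2\le C_\theta E(r),\quad\text{and hence}\quad|q-\Pi_n\psi_r|_r\le C_\theta\sigma_n(r)N(r).\label{D2}
\end{gather}
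\end{lemma}

\begin{proof}
We again use compactness. Take a sequence with $M\to\infty$, normalized so that $z=0$, $r=1$ and $E(1)=1$. Consider the functions
\[
\omega_1^{1/2}(U-\psi_r^1)\ \text{ in }Q_1^1,\qquad \omega_2^{1/2}(U-\psi_r^1-\Pi_n\psi_r)\ \text{ in }Q_1^2 .
\]
They are bounded in $H^m$ by \eqref{K1}; for $n=1$ we also use \eqref{K5} and $\omega_2h^3\le1$. As before they have limits $v_1,v_2$, and $\beta\to\beta_\infty$.

If $n=1$, then by \eqref{jump2} and \eqref{K4} the trace of the second function differs from $\beta$ times the trace of the first by $O(h+(\omega_2h^3)^{1/2})$ in $L^2$. So $(v_1,v_2)\in X_{n,\beta_\infty}$ in both types.

Test with $\omega_1^{-1/2}\zeta$ for $\zeta\in C_c^\infty(Q_1)$. Test also with $\omega_2^{-1/2}\chi\zeta$, where $\zeta$ vanishes near the origin, and on $\{x_d=0\}$ if $n=1$. The energy of the first function in the gap is $O(h)$. By \eqref{deltalow}, that of the second is $O(\sigma_n^2)$. Both tend to zero, so \eqref{limit} holds.

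Take $\pi,\pi'$ from Lemma \ref{flat}(ii) with $s=2\theta$, and put
\[
p=\psi_r^1+\omega_1^{-1/2}\pi,\qquad q=\Pi_n\psi_r+\omega_2^{-1/2}\pi' .
\]
Then \eqref{D2} holds. In the limit, the inclusions contribute at most $C\theta^{d-1/2}$ to \eqref{D1}. The gap contributes at most $C_\theta h$, by \eqref{K3}, \eqref{chiq}, \eqref{W1} and \eqref{deltalow}. The constants do not depend on the sequence, so the lemma follows by contradiction.
\end{proof}

\begin{lemma}\label{weak}
If $\delta_z\le r\le r'\le K\min\{\delta_z/\tau,\sqrt{\delta_z}\}$ and $Q_{r'}(z)\subset Q_R(0)$, then
\[
E(r)\le C_K(r/r')^{d-1}E(r').
\]
\end{lemma}

\begin{proof}
For fixed $M$, all but boundedly many of the radii $t=2^{-j}r'\ge r$ are weakly coupled with $t\le\sqrt{\delta_z}/M$. Those of a given type are consecutive. So we may assume that all of them are of this kind and have the same type $n$.

Then $\delta\approx\delta_z\approx h(t)t$ on the base of $Q_t$, and $|q|_t\le C|q|_{t'}$ for $t\le t'$. Also $\sum_t\sigma_n(t)\le CM^{-1/2}$. Let $X=\max_tN(t)$, and let $\theta$ be a power of $1/2$. By \eqref{W1}, \eqref{W2} and \eqref{D2}, the function $q$ of Lemma \ref{decay} at radius $t$ satisfies
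\[
|q|_t\le CN(r')+C_\theta M^{-1/2}X .
\]
By \eqref{chiq}, $E(\chi q;t)\le Ct^{d-1}\delta_z^{-1}|q|_t^2$. Hence \eqref{cacc2} and \eqref{D1} give
\[
N(\theta t)\le C\theta^{1/4}X+C_\theta N(r')+C_\theta M^{-1/2}X .
\]
For $t\ge\theta r'$ we trivially have $N(t)\le C_\theta N(r')$. Choosing $\theta$ small and then $M$ large, we get $X\le CN(r')$. This is the assertion.
\end{proof}

\subsection{Proof of Propositions \ref{pA} and \ref{pB}}

\begin{proof}[Proof of Proposition \ref{pA}]
By interior estimates we may assume that the distance $t$ from $x$ to the interface is much smaller than $r$. Take a cylinder $Q=Q_{cr}\subset B_r(x)$, centered at the nearest point of the interface, with its axis along the normal. Divide the two weights by the smaller one. Then Lemma \ref{strong} applies with $f_1=f_2$, $b=0$ and $\tau=1/2$. Together with the interior estimate in $B_t(x)$, it gives
\[
\omega(x)|\nabla^m(v-\psi)(x)|^2\le C\fint_Q\omega|\nabla^m(v-\psi)|^2\qquad\text{for all }\psi\in\Psi .
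\]
If the weight of the inclusion is at most $1$, take $\psi=0$. Otherwise let $\psi$ be the projection of $v$ on the side of the inclusion. By \eqref{K1}, the right side is then at most $C\fint_Q\omega|\cD v|^2$, and $|\nabla^m\psi|^2\le C\fint_Q|\nabla^mv|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pB}]
Write $\ell=\ell(z)\approx\tau+\sqrt{\delta_z}$, and put
\[
p=\psi^1_{r_z},\qquad r_0=K_0\delta_z,\qquad r_1=\min\{r_z,r_0/\tau\}.
\]
We claim that
\begin{equation}\label{allscales}
E(r)\le Cr^d\cS^2,\qquad|\nabla^m(\psi_r^1-p)|\le C\cS\qquad\text{for }r_0\le r\le r_z .
\end{equation}

Suppose first that $r_1<r_z$. Then $\ell\approx\tau$ and $\omega_2h(r_z)\le C$. So \eqref{K1} and \eqref{K4} give $G(U-p;r_z)\le CE(r_z)$. By Lemma \ref{strong},
\[
G(U-p;r)\le C\tau r^d\cS^2\qquad\text{for }r_1\le r\le r_z .
\]
This proves \eqref{allscales} for these $r$, and it also shows that
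\begin{equation}\label{atr1}
E(r_1)\le C\delta_zr_1^{d-1}\cS^2 .
\end{equation}
If $r_1=r_z$, then $\ell^2\approx\delta_z$, and \eqref{atr1} holds by the definition of $\cS$.

In both cases $r_1\le C\min\{\delta_z/\tau,\sqrt{\delta_z}\}$. Lemma \ref{weak} gives $E(r)\le C\delta_zr^{d-1}\cS^2$ for $r_0\le r\le r_1$. By \eqref{K2}, $|\nabla^m(\psi^1_{r/2}-\psi_r^1)|\le C(\delta_z/r)^{1/2}\cS$ in this range. Summing over dyadic $r$ proves \eqref{allscales}.

By \eqref{allscales} and \eqref{K1}, the mean of $\omega|\cD U|^2+\uo|\nabla^m(U-p)|^2$ over $Q_r$ is at most $C\cS^2$. Take $r=\max\{r_0,2|x_d|\}$. The ball $B_{cr}(x)\subset Q_r$ meets at most one interface. So Proposition \ref{pA} gives $\uo|\nabla^m(U-p)|^2\le C\cS^2$ at $x$. It remains to note that $\cD p=0$ and $|\nabla^mp|^2\le C\fint_{Q^1_{r_z}}|\nabla^mU|^2$.
\end{proof}

\section{Estimates of the energy at scales above $\rho$}

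In this section $\rho\le\rho_0$ is small and the cylinders are centered at $0$. The radii are dyadic, that is, of the form $2^{-j}R\ge\rho$, and sums over $t$ run over such radii. Bounds for other radii follow from the monotonicity of $E$. We have
\[
h(r)\approx r,\qquad\omega_2\approx1/\tau,\qquad N(r)^2\approx r^{3-d}E(r).
\]
Also $|q|_r\approx\sup_{Q_r}|q|$ if $m=1$, and $|q|_r\approx r^{-2}|q(0)|+r^{-1}|\partial_1q|+|\partial_2q|$ if $m=2$.

Define the \emph{flux} through the gap by
\[
F_r(q)=\int_{Q_r^0}\eta_r^4\,\big(\bA^0\cD U,\cD(\chi q)\big),\qquad q\in\Psi .
\]
Until Section \ref{ssC} we use only the following properties:
\begin{equation}\label{hyp}
U\text{ is a solution in }Q_R,\qquad E(R)\le C,\qquad|F_R(q)|\le C|q|_R\ \text{ for }q\in\Psi .
\end{equation}
For the solution of \eqref{eq}, the last one follows from $\cB(U,\chi q)=0$ and \eqref{global}.

\subsection{Estimates of the relative motion and of the flux}

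For $m=1$, estimates \eqref{W1} and \eqref{W2} give $|\psi_R|_R\le C$ and
\begin{equation}\label{tele}
\sup_{Q_r}|\psi_r-\psi_R|\le C\sum_{t>r}(\tau/t)^{1/2}N(t).
\end{equation}

\begin{lemma}\label{res}
Let $d=2$ and $\rho'=\rho+\tau^{1/3}$. Then
\begin{align}
|\partial_2^{m-1}\psi_r(0)|&\le C(\rho/r)^{1/4}N(r),\label{res1}\\
|\psi_r|_r&\le C(\rho'/r)^{1/4}N(r)\qquad\text{if }m=2\text{ and }r\ge\rho'.\label{res2}
\end{align}
\end{lemma}

\begin{proof}
For $t\le r$ we have $N(t)\le C(t/r)^{1/2}N(r)$ and $\sigma_{m-1}(t)\le C(\rho/t)^{1/2}$. Take $n=m-1$. Use \eqref{W1} at the smallest radius, and add the increments \eqref{W2} up to $r$. This bounds the left side of \eqref{res1} by $C(\rho/r)^{1/2}\log(2r/\rho)N(r)$. For \eqref{res2}, do the same with $n=0$, starting at a radius comparable to $\rho'$ and using $\sigma_0(t)\le C(\rho'/t)^{1/2}$.
\end{proof}

By \eqref{chiq} and the Cauchy--Schwarz inequality,
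\begin{equation}\label{F1}
|F_t(q)-F_{t/2}(q)|\le Ct^{d-3}|q|_tN(t).
\end{equation}
Let $q$ be a constant unit vector if $m=1$, and $q=x_2$ if $m=2$. Then $|\cD(\chi q)|\le C/\delta$, and so
\begin{equation}\label{F2}
|F_t(q)|\le Ct^{d-1}\sup_{Q_t^0}|\cD U| .
\end{equation}
For $m=1$ we need to refine \eqref{F1}. As in \cite{BLL}, a relative rotation produces almost no force, because its contribution is odd.

\begin{lemma}\label{fluxlem}
Let $m=1$, and define the positive definite matrix $\mathbb M$ by $\mathbb Ma\cdot b=(\bC^0(a\otimes e_d),b\otimes e_d)$. There are numbers $c_t\approx t^{d-3}$ such that for all $a\in\R^d$,
\begin{equation}\label{F3}
\big|F_t(a)-F_{t/2}(a)-c_t\,\mathbb Ma\cdot\psi_t(0)\big|\le C|a|\,t^{d-3}\big(t^\gamma+(\tau/t)^{1/2}\big)N(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=U-\psi_t^1$. In the gap, $\xi=\eta_t^4-\eta_{t/2}^4\ge0$ depends only on $|x'|$. On its support $\delta\approx t^2$ and $\nabla\chi=-e_d/\delta+O(1/t)$. We have
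\[
F_t(a)-F_{t/2}(a)=\int_{Q_t^0}\xi\,(\bC^0\nabla w,a\otimes\nabla\chi).
\]
By \eqref{K1} and the trace theorem,
\[
\int_{Q_t^0}|\nabla w|+\int_{|x'|<t}\ \sup_{f_2<x_d<f_1}|w|\,dx'\le Ct^{d-1}N(t).
\]
So replacing $\nabla\chi$ by $-e_d/\delta$ causes an error $O(|a|t^{d-2}N(t))$. The terms that contain $\partial_\alpha w$, $\alpha<d$, are of the same size. To see this, integrate by parts in $x_\alpha$ and use $|\nabla(\xi/\delta)|\le Ct^{-3}$ and $|\nabla f_i|\le Ct$. What remains is
\[
\int\frac\xi\delta\,\mathbb Ma\cdot(w|_2-w|_1)\,dx' .
\]
By \eqref{K1}, the mean of $\big|w|_2-w|_1-\psi_t|_2\big|$ over $|x'|<t$ is at most $C(\tau/t)^{1/2}N(t)$. By \eqref{W1}, $t|\nabla\psi_t|\le CN(t)$, and hence
\[
\psi_t|_2=\psi_t(0)+\nabla\psi_t\,(x',0)+O(tN(t)).
\]
Finally, $\delta$ is even up to $O(|x'|^{2+\gamma})$, so $|\int x'\xi/\delta|\le Ct^{d-2+\gamma}$. The lemma follows with $c_t=\int\xi/\delta$.
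\end{proof}

\subsection{Estimates of $N(r)$}

\begin{prop}\label{pN}
Assume \eqref{hyp}. Then $N(r)\le C\phi(r)$ for $\rho\le r\le R$, where
\[
\phi(r)=\begin{cases}r,&d=2,\ m=1,\\ r\big(r^{1/8}+(\rho/r)^{1/8}\big),&d=2,\ m=2,\\ J(r/\rho)^{1/4},&d=3,\\ 1,&d\ge4.\end{cases}
\]
If $d\ge3$, then also $|\psi_r|_r\le C(J+r)$.
\end{prop}

\begin{proof}
Put $X(r)=\max\{1,\max_{t\ge r}N(t)/\phi(t)\}$. Call $r$ \emph{good} if it is weakly coupled and $r\ge M\rho$. We shall choose a power $\theta$ of $1/2$, and then $M$, so that
\begin{equation}\label{induct}
N(\theta r)\le\big(\tfrac12X(r)+C\big)\phi(\theta r)\qquad\text{for every good }r .
\end{equation}
This suffices. Indeed, \eqref{induct} gives $X(\theta r)\le\max\{X(2\theta r),2C\}$. Only boundedly many radii are not of the form $\theta r$ with $r$ good, and $X(r/2)\le CX(r)$ always holds. So $X$ is bounded.

Fix a good $r$. Write $X=X(r)$ and $s=2\theta r$, and take $p,q$ from Lemma \ref{decay}. Note that $N(t)\le C_\theta X\phi(t)$ for $t\ge s$, and that $\phi(r)\le\theta^{-9/8}\phi(\theta r)$. Let $o(1)$ denote quantities that tend to zero as $M\to\infty$ with $\theta$ fixed. It is enough to prove
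\begin{equation}\label{enough}
N(\theta r)\le C\theta^{5/4}N(r)+\big(o(1)X+C_{\theta,M}\big)\phi(r).
\end{equation}

\step{Case 1. $d\ge3$.} We first show that $|\psi_R(0)|\le CJ$. This needs proof only for $d=3$, where $N\le C$. At the smallest radius $t$ we have $|F_t(a)|\le C|a|$, by \eqref{F2} and Proposition \ref{pB}. Summing \eqref{F3} therefore gives $|\sum_tc_t\psi_t(0)|\le C$. By \eqref{tele}, $\sum_t|\psi_t(0)-\psi_R(0)|\le C$. Since $\sum_tc_t\approx1/J$, the claim follows.

From \eqref{tele} and \eqref{D2} we now get
\begin{equation}\label{qbound}
|q|_r\le C(J+r)+C_\theta(\tau/r)^{1/2}X\phi(r).
\end{equation}
Take $P=p+(1-\eta_{2\tau})\chi q$ in \eqref{cacc2}. For large $M$ it equals $p+\chi q$ outside $Q_{s/2}$. In the gap outside $Q_\tau$ we have $\delta\ge c(\rho+|x'|)^2$. Hence
\[
E(P;s)\le C|q|_r^2\Big(\omega_2\tau^{d-2}+\int_{|x'|<r}\frac{dx'}{(\rho+|x'|)^2}\Big)\le Cr^{d-3}j(r)|q|_r^2,
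\]
where $j(r)=\log(2r/\rho)$ if $d=3$ and $j(r)=1$ if $d\ge4$. With \eqref{D1} this gives
\[
N(\theta r)\le C\theta^{5/4}N(r)+C_\theta\,j(r)^{1/2}|q|_r .
\]
Since $j(r)^{1/2}(J+r)\le C\phi(r)$ and $j(r)\tau/r=o(1)$, \eqref{qbound} yields \eqref{enough}. Once $N\le C\phi$ is known, \eqref{tele} gives $|\psi_r|_r\le C(J+r)$.

\medskip
For $d=2$ we test the equation with $\eta_s^4(U-p-\chi q)$. By \eqref{leib} and \eqref{D1},
\begin{equation}\label{plane}
N(\theta r)^2\le C\theta^{5/2}N(r)^2+Cr|F_s(q)| .
\end{equation}

\step{Case 2. $d=2$, $m=1$.} Write $q=a+Bx$. By \eqref{W1}, \eqref{D2} and \eqref{tele},
\[
|a|\le C_\theta rX,\qquad|B|\le C+o(1)X .
\]
Since $E(\chi Bx;r)\le Cr|B|^2$, we have $|F_s(Bx)|\le CrX|B|$. By \eqref{hyp}, \eqref{F3} and \eqref{res1},
\[
|F_s(a)|\le C|a|\Big(1+\sum_{t>s}\big(t^\gamma+(\rho/t)^{1/4}\big)\frac{N(t)}t\Big)\le|a|\big(C_M+o(1)X\big).
\]
Here we used $N\le C$ for the terms with $t>1/M$. Now \eqref{plane} gives \eqref{enough}.

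\step{Case 3. $d=2$, $m=2$.} Let $g(t)=\phi(t)/t$. In both types, Lemma \ref{res} and \eqref{D2} give
\[
|\partial_2q|\le C_\theta(\rho/r)^{1/4}N(r)\le o(1)g(r)N(r),\qquad|q|_r\le o(1)N(r).
\]
For $t\ge s$ we have $|q|_t\le C|\partial_2q|+C_\theta(r/t)|q|_r$. Also $\sum_tg(t)\le C$ and $\sum_{t\ge s}(r/t)g(t)\le C_\theta g(r)$. By \eqref{hyp} and \eqref{F1},
\[
|F_s(q)|\le C_\theta X\sum_{t\ge s}|q|_t\,g(t)\le o(1)Xg(r)N(r).
\]
So $r|F_s(q)|\le o(1)X^2\phi(r)^2$, and \eqref{plane} gives \eqref{enough}.
\end{proof}

\subsection{Proof of Proposition \ref{pC}}\label{ssC}

In every case $(\tau/t)^{1/2}\phi(t)\le C(J+t)$. By \eqref{global}, \eqref{K1} and \eqref{K2},
\[
\Big(\fint_{Q_r^i}|\nabla^mU|^2\Big)^{1/2}\le C+C\sum_{t\ge r}(\tau/t)^{1/2}\frac{N(t)}t\le C\,\frac{J+r}{r^2},
\]
which is \eqref{C2}. If $d\ne3$ or $|z'|\le\rho$, then \eqref{C1} follows from Proposition \ref{pN}, because $Q_{r_z}(z)\subset Q_{2\ell(z)}$.

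Let $d=3$ and $|z'|>\rho$. Let $T$ be the traction on $\partial D_i$. By Propositions \ref{pA}, \ref{pB} and \ref{pN}, $|T|\le CJ\rho^{-1/4}\ell^{-7/4}$. Hence $\|T\|_{L^{4/3}(\partial D_i)}\le CJ\rho^{-1/2}$. The traction annihilates $\Psi$, and $H^1(D_i)$ embeds in $L^4(\partial D_i)$. So Green's formula and Korn's inequality in $D_i$ give
\[
\omega_i\int_{D_i}|e(u)|^2\le C\omega_i^{-1}\|T\|^2_{L^{4/3}(\partial D_i)}\le CJ^2 .
\]
Choose $r\approx\ell(z)$ with $Q_{2r_z}(z)\subset Q_r$. Apply \eqref{cacc2} in $Q_{2r_z}(z)$, where $\delta\approx r^2$, with $P=\psi_r^1+\chi\psi_r$. By \eqref{K1}, \eqref{K3} and \eqref{chiq},
\[
E_z(r_z)\le CJ^2+Cr^2E(r)+C|\psi_r|_r^2\le C(J+r)^2 .
\]
This proves Proposition \ref{pC}, and with it Theorems \ref{thm1} and \ref{thm2}.\qed

\section{Lower bounds}

We prove Theorem \ref{thm3}. Constants may now depend on the fixed shapes. Since $\rho$ is small, $\omega\ge1$ everywhere. Put
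\[
q_*=e_d,\quad\lambda(q)=q(0)\cdot e_d\quad(m=1);\qquad q_*=x_2,\quad\lambda(q)=\partial_2q\quad(m=2).
\]
We first drive a unit flux through the gap by a source close to the inclusions. Runge approximation lets us trade this source for boundary data.

\step{STEP 1. The source.} Fix small patches $\Gamma_i\subset\partial D_i^*$ away from $\overline{Q_R}$. The form $\sum_{j<m}\int_{\Gamma_i}\nabla^jq\cdot\nabla^jv$ is a scalar product on $\Psi$. Choose $q=q_i$ to represent $\lambda$. This defines $T_i\in H^{-m}(\R^d)$, which depends only on the traces of $v$ on $\Gamma_i$ and equals $\lambda$ on $\Psi$.

Let $\mathcal L$ be the constant coefficient operator of the form $\int(\bA^0\cD v,\cD\zeta)$, and let $\mathcal K=\overline{D_1^*\cup D_2^*\cup Q_R}$. We claim that for each $\vartheta\in(0,1)$ there is $W\in H^m_{\rm loc}(\R^d)$, vanishing near $\mathcal K$, such that $T=\mathcal LW$ has compact support in $\Omega$ and
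\begin{equation}\label{runge}
\|T-(T_2-T_1)\|_{H^{-m}}\le\vartheta .
\end{equation}

Translate each $T_i$ slightly outwards. This gives $T'$, supported in $\Omega\setminus\mathcal K$ and within $\vartheta/2$ of $T_2-T_1$. Let $g$ be its convolution with a fundamental solution of $\mathcal L$. A small closed neighborhood $\mathcal K'\subset\Omega$ of $\mathcal K$ misses the support of $T'$. It is star-shaped, so its complement is connected. We use the Lax--Malgrange theorem \cite{Lax,Mal}: a solution of a constant coefficient elliptic system near a compact set with connected complement is a limit, in $C^m$ on that set, of solutions $g'$ in all of $\R^d$. Take $\xi\in C_c^\infty(\operatorname{int}\mathcal K')$ equal to $1$ near $\mathcal K$, and put $W=(1-\xi)(g-g')$. Then $\mathcal LW=T'-\mathcal L(\xi(g-g'))$, and \eqref{runge} holds when $g'$ is close enough to $g$.

\step{STEP 2. The solution.} Let $\Omega'=\Omega$ if $m=1$, and let $\Omega'$ be a disk containing $\overline\Omega$ if $m=2$. Let $V\in H_0^m(\Omega')$ solve $\cB(V,\zeta)=\langle T,\zeta\rangle$ for all $\zeta\in H_0^m(\Omega')$, and put $\cE=\cB(V,V)\le C$. For small $\epsilon$, $W$ vanishes on the inclusions. So $U=V-W$ is a solution in $\Omega'$, and $U=V$ in $Q_R$.

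If $m=1$, then $u=U$ solves \eqref{system} with the fixed smooth datum $\varphi=-W$. (The source $T_2-T_1$ does not depend on the numbering of the inclusions.) If $m=2$, the equation for $U$ is the compatibility condition for the field $(k\bC)^{-1}\cof\nabla^2U$. This field is therefore $e(u)$ for a solution $u$ of the Lam\'e system in $\Omega'$. After subtracting a rigid displacement, Korn's inequality and interior estimates give $\|u\|_{C^{1,\gamma}(\partial\Omega)}\le C_\vartheta$. So for (i) it suffices to fix $\vartheta$ and to prove that $\sup_{Q_R^0}|\cD U|\ge cJ\rho^{-2}$ for small $\rho$.

From now on $\rho$ is small in terms of $\vartheta$, and $C$ does not depend on $\vartheta$. Translation is continuous in $H^{-m}$. So \eqref{runge} holds with $2\vartheta$ when each $T_i$ is moved along with $D_i$. We test with $\chi q_*$ and with $V$, noting that the sources vanish near $\overline{Q_R}$. With Korn's or Poincar\'e's inequality in $D_i$, this gives
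\begin{equation}\label{unit}
F_R(q_*)\ge1-C\vartheta-C\cE^{1/2},\qquad\cE\le|\lambda(\psi_R)|+C\vartheta .
\end{equation}
Testing with $\chi q$ shows that \eqref{hyp} holds. So $N\le C\phi$ by Proposition \ref{pN}.

\step{STEP 3. Proof of (i) for $d=2$.} By \eqref{res1} and \eqref{unit}, $\cE\le C\vartheta$. For $m=1$ use \eqref{F3} and \eqref{res1}, and for $m=2$ use \eqref{F1}. In both cases
\[
|F_t(q_*)-F_{t/2}(q_*)|\le C\big(t^{\gamma'}+(\rho/t)^{\gamma'}\big),\qquad\gamma'=\min\{\gamma,1/8\}.
\]
By \eqref{F1} the left side is also at most $C(\cE/t)^{1/2}$, and we use this bound for $t>1/M$. For the dyadic $s\in[M\rho,2M\rho)$ we get
\begin{equation}\label{half}
F_s(q_*)\ge1-CM^{-\gamma'}-C(M\vartheta)^{1/2}\ge\tfrac12,
\end{equation}
after fixing first $M$ and then $\vartheta$. By \eqref{F2}, $\sup_{Q_s^0}|\cD U|\ge c/\rho$.

\step{STEP 4. Proof of (i) for $d\ge3$.} By \eqref{tele} and $N\le C\phi$,
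\begin{equation}\label{const}
|\psi_t(0)-\psi_R(0)|+(\tau/t)^{1/2}N(t)\le CJ(\rho/t)^{1/4}.
\end{equation}
At the smallest radius $t$, \eqref{F2} and Proposition \ref{pB} give $|F_t(e_d)|\le C\rho^{d-3}J$. This tends to zero with $\rho$, and so does $J\sum_tt^{d-3}(\rho/t)^{1/4}$. Also $\sum_tc_t\le C/J$ and $t^{d-3}N(t)\le C\cE^{1/2}$. Summing \eqref{F3} and using \eqref{unit}, we obtain
\[
1\le CJ^{-1}|\psi_R(0)|+C\big(|\psi_R(0)|+\vartheta\big)^{1/2}.
\]
For small $\vartheta$ this forces $|\psi_R(0)|\ge cJ$. By \eqref{const} and \eqref{K4},
\[
cJ\le Ct^2\sup_{Q_t^0}|e(u)|+CJ(\rho/t)^{1/4}.
\]
Taking for $t$ a large fixed multiple of $\rho$ proves (i).

\step{STEP 5. Proof of (ii).} Here $m=2$ and $\rho\approx\sqrt\epsilon$. We use the solution and the radius $s$ of Step 3, and we assume that $\tau/\rho^3$ is sufficiently small. Since $E(\chi x_2;s)\le C/\rho$, \eqref{half} gives $E(s)\ge c\rho$.

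Let $r=s/\theta$. For fixed $\theta$, this radius is weakly coupled of type $0$ once $\rho$ and $\tau/\rho^3$ are small. Lemma \ref{decay}, \eqref{cacc2} and $E(r)\le Cr$ give
\[
c\rho\le E(s)\le C\theta^{1/2}\rho+C_\theta\rho^{-1}\big(|\psi_r|_r+(\tau/\rho^3)^{1/2}\rho\big)^2 .
\]
Fix $\theta$ small. Then $r\approx\rho$ and $|\psi_r|_r\ge c\rho$.

The midline of the gap is the graph of $\bar f=\frac12(f_1+f_2)=\bar\kappa x_1^2+O(|x_1|^{2+\gamma})$. The curvatures differ, so $\bar\kappa\ne0$. The bending moment about the midline is
\[
\mathcal M(x_1)=\int_{f_2}^{f_1}(x_2-\bar f)\,\partial_{22}U\,dx_2=\Big[(x_2-\bar f)\partial_2U-U\Big]_{x_2=f_2}^{x_2=f_1}.
\]
By \eqref{K1} and the trace theorem, the mean of $|\mathcal M-\psi_r(x_1,\bar f)|$ over $(-r,r)$ is at most $C\tau^{1/2}\rho^{3/2}$. This is small compared with $\rho^3$. Up to a relative error $O(r^\gamma)$, the function $\psi_r(x_1,\bar f)$ is a quadratic polynomial whose size on $(-r,r)$ is comparable to $r^2|\psi_r|_r\ge c\rho^3$. Hence there is $\xi\in C_c^1(-r,r)$ with
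\begin{equation}\label{moment}
|\xi|+r|\xi'|\le1,\qquad\int\xi\mathcal M\,dx_1\ge c\rho^4 .
\end{equation}

On the other hand, every Lipschitz function $g$ on $Q_r^0$ satisfies
\begin{equation}\label{ibp}
\Big|\int_{Q_r^0}\xi\,(x_2-\bar f)\,\partial_1g\Big|\le C\rho^6\|\nabla g\|_{L^\infty(Q_r^0)} .
\end{equation}
Indeed, subtracting $g(x_1,\bar f(x_1))$ from $g$ does not change the integral, and afterwards $|g|\le C\rho^2\|\nabla g\|_\infty$. Then integrate by parts, using $|x_2-\bar f|\le C\rho^2$ and $|f_i'|\le C\rho$.

In the matrix, the constitutive law expresses $\Sigma_{11}=\partial_{22}U$ as a fixed linear combination of $\partial_1u^1$, $\Sigma_{12}=-\partial_1\partial_2U$ and $\Sigma_{22}=\partial_1\partial_1U$. Apply \eqref{ibp} to $u^1$, $\partial_2U$ and $\partial_1U$, and compare with \eqref{moment}. We get $\|\nabla u\|_{L^\infty(Q_r^0)}\ge c\rho^{-2}$. This proves Theorem \ref{thm3}.\qed

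\section{More general inclusions}

In Sections 2--4, convexity served only to ensure \eqref{delta} and the separation of the inclusions outside $Q_{R/2}$. So the upper bounds hold for connected $C^{2,\gamma}$ inclusions with connected complement that have these two properties.

In the plane, the shear and bulk moduli of stiff inclusions may also vary independently, as they do in \cite{LZ}. Let $\Omega$ be simply connected. Let the matrix be isotropic with shear and bulk moduli $\mu,K$. Let both inclusions be isotropic with the same moduli $\mu_1,K_1\ge\max\{\mu,K\}$. We use the invariance of Cherkaev, Lurie and Milton \cite{CLM}.

Let $U$ be the Airy function of $u$, and let $b=\frac12(\mu_1^{-1}-K_1^{-1})$. Replace the inverse shear and bulk moduli of every phase by their values minus $b$ and plus $b$, respectively. In the new medium, $\tilde u=u+\frac b2\nabla U$ has the same stress as $u$ had in the old one. The moduli of the matrix change at most by a factor $2$, and both moduli of the inclusions become $2(\mu_1^{-1}+K_1^{-1})^{-1}$. By Schauder estimates near $\partial\Omega$, the boundary values of $\tilde u$ are bounded in $C^{1,\gamma}$, up to an additive constant. Theorem \ref{thm2} applies to $\tilde u$, and $|\nabla^2U|\le C|\nabla\tilde u|$ in the matrix. Hence
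\[
|\nabla u(x)|\le\frac{C\|\varphi\|_{C^{1,\gamma}(\partial\Omega)}}{\sqrt\epsilon+\mu_1^{-1}+K_1^{-1}+|x|},\qquad x\in\wO .
\]
This extends the estimate of \cite{LZ} from two unit disks to all shapes that satisfy \eqref{geom}.

\section{Appendix: Transmission problems on a flat interface}

Let $Q_r^\pm=Q_r(0)\cap\{\pm x_d>0\}$, $0\le\beta\le1$ and $0\le n\le m$. Let $X_{n,\beta}$ be the space of pairs $v=(v_1,v_2)\in H^m(Q_1^+)\times H^m(Q_1^-)$ with $\partial_d^jv_2=\beta\partial_d^jv_1$ on $\{x_d=0\}$ for $j<n$. Put
\[
\cB_0(v,\zeta)=\int_{Q_1^+}(\bA^1\cD v_1,\cD\zeta_1)+\int_{Q_1^-}(\bA^2\cD v_2,\cD\zeta_2).
\]
Let $Z_0=C_c^\infty(Q_1)$ and $Z_m=C_c^\infty(Q_1^-)$. For $m=2$, let $Z_1$ consist of the functions in $Z_0$ that vanish on $\{x_2=0\}$. The limits in Section 3 satisfy
\begin{equation}\label{limit}
\begin{aligned}
\cB_0(v,(\zeta,\beta\zeta))&=0&&\text{for all }\zeta\in Z_0,\\
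\cB_0(v,(0,\zeta))&=0&&\text{for all }\zeta\in Z_n\text{ that vanish near }0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{flat}
Let $v\in X_{n,\beta}$ satisfy \eqref{limit} and have $H^m$ norm at most $1$. The following statements hold with constants independent of $\beta$.
\begin{enumerate}
\item[(i)] If $n=m$, there are a polynomial $\pi$ of degree less than $m$ and $P\in\cP_\beta$, with $|\pi|+|P|\le C$, such that for $s\le1/2$,
\[
\|v_1-\pi-P_1\|^2_{Q_s^+}+\|v_2-\beta\pi-P_2\|^2_{Q_s^-}\le Cs^{d+2}.
\]
\item[(ii)] If $n<m$ and $s\le1/2$, there are $\pi\in\Psi$ and $\pi'\in\Psi_n$, with $|\pi|+|\pi'|\le C_s$, such that
\[
\|v_1-\pi\|^2_{Q_s^+}+\|v_2-\beta\pi-\pi'\|^2_{Q_s^-}\le Cs^{d-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X^0$ be the set of pairs in $X_{n,\beta}$ that vanish near $\partial Q_1$. The sums $(\zeta,\beta\zeta)+(0,\zeta')$ with $\zeta\in Z_0$ and $\zeta'\in Z_n$ are dense in $X^0$. This follows by extension and mollification, with odd reflection when $n=1<m$.

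Since $d\ge2$, there are logarithmic cutoffs $\xi_j$, vanishing near $0$ and equal to $1$ outside $B_{1/j}$, with $\int|\nabla\xi_j|^2+|x|^2|\nabla^2\xi_j|^2\to0$. They remove the restriction near $0$ in \eqref{limit} when $m=1$, and also when $m=2$ and $\zeta(0)=0$. So $\cB_0(v,\cdot)=0$ on $X^0$, unless $m=2$ and $n=0$. In that case
\begin{equation}\label{point}
\cB_0(v,\zeta)=b\,(\zeta_2-\beta\zeta_1)(0)\quad\text{on }X^0,\qquad|b|\le C .
\end{equation}

Suppose that $\cB_0(v,\cdot)=0$ on $X^0$. By Korn's inequality in each half, $\cB_0$ is coercive on $X^0$, uniformly in $\beta$. The space is invariant under cutoffs and small tangential translations. So difference quotients bound all tangential derivatives of $v$ in $H^m_{\rm loc}$. The Dirichlet data of $v_1$ and $v_2$ on $\{x_d=0\}$ are therefore smooth. Boundary regularity for the Dirichlet problem \cite{ADN} gives
\begin{equation}\label{smooth}
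\|v_1\|_{C^{m+1}(\overline{Q^+_{1/2}})}+\|v_2\|_{C^{m+1}(\overline{Q^-_{1/2}})}\le C\|v\|_{H^m}.
\end{equation}
For $n=m$, the Taylor polynomials of degree $m$ at $0$ have the form $(\pi+P_1,\beta\pi+P_2)$. The natural interface condition at $0$ is \eqref{Pflux}, so $P\in\cP_\beta$. This proves (i).

Let $n<m$. By Poincar\'e's inequality there are $\pi\in\Psi$ and $\pi'\in\Psi_n$, of degree less than $m$, such that
\begin{equation}\label{poinc}
\|v_1-\pi\|^2_{Q_s^+}+\|v_2-\beta\pi-\pi'\|^2_{Q_s^-}\le C\Phi(s),\qquad\Phi(s):=\int_{Q_s^+\cup Q_s^-}|\nabla^mv|^2 .
\end{equation}
For $n=1$, choose $\pi'$ so that $\partial_2(v_2-\beta\pi-\pi')$ has mean zero, and use that $v_2-\beta\pi-\pi'$ has trace $\beta(v_1-\pi)$. If $\cB_0(v,\cdot)=0$ on $X^0$, then \eqref{smooth}, \eqref{poinc} and scaling give $\Phi(s)\le C(s/t)^d\Phi(t)$ for $s\le t\le1$.

In the case \eqref{point}, subtract from $v$ the solution of \eqref{point} in $Q_t$ with zero Dirichlet data on $\partial Q_t$. Its energy is at most $Ct^2$, because $|\zeta_i(0)|\le Ct\|\nabla^2\zeta_i\|_{L^2}$ for pairs with such data. Hence $\Phi(s)\le C(s/t)^2\Phi(t)+Ct^2$, and iteration gives $\Phi(s)\le Cs^{3/2}$. In all cases, (ii) follows from \eqref{poinc}.
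\end{proof}

\end{document}
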